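\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Ho}{\mathrm H}
\newcommand{\BM}{\overline{\mathrm H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\dev}{dev}
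\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Harmonic Cubics and Generalized Cusps]{Harmonic Cubics and the Moduli Space of Marked Generalized Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballas, Cooper and Leitner showed that a marked generalized cusp of dimension $n\ge3$ is determined by a quadratic form and a cubic form. For $n=3$ they found the inequality that defines the cone of possible cubics, and identified it as a cone on a solid torus. We give defining conditions and a topological model in every dimension and for every closed flat cross-section. When $n\ge4$ only the harmonic part of the cubic is needed. The harmonic cubics that occur are cut out by the vanishing of a Weyl tensor and one inequality of degree $2n+2$; for $n=4$ the inequality is the only condition. The moduli space lifts to the representation variety, which answers a question of those authors. For torus cusps we also find the rational homology of the link of the cone, and all non-manifold points of the moduli space.
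\end{abstract}

\maketitle

By a \emph{generalized cusp} we mean a properly convex real projective $n$-manifold $C\cong M\times[0,\infty)$, with $M$ closed and flat, whose boundary is strictly convex. Ballas, Cooper and Leitner classified these in \cite{BCL1}. In \cite{BCL2} they studied the space $\Tcal(C)$ of marked structures up to equivalence, and embedded it in the space of pairs consisting of a flat conformal structure and a parallel cubic differential on $M$. Except when $n=3$, the image is described there by a parameterization.

A cubic differential is the sum of a harmonic part and a radial part. In dimension three both are needed to determine a cusp. We show that this happens in no higher dimension, and we decide exactly which harmonic cubics come from cusps.

The method is to study the commutative algebra generated by the holonomy. This algebra carries a Lorentzian inner product, and it can be rebuilt from the harmonic cubic. The radial part records only the choice of a hyperplane at infinity. The Lorentzian signature allows at most one choice that gives a cusp, and the sign of a discriminant decides whether there is one.

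\section{Summary of results}

Assume $n\ge3$ unless stated otherwise, and set $m=n-1$ and $V=\RR^m$. Write $M=V/\Gamma$, where $\gamma\in\Gamma$ acts by $\gamma x=R_\gamma x+a_\gamma$ and the translations in $\Gamma$ form the lattice $\ZZ^m$. The linear parts $R_\gamma$ form a finite group $G\subset\GL(m,\ZZ)$. When $M$ is a torus, $\Tcal(C)$ is written $\Tcal_n$. Let $\Pcal$ be the space of positive definite quadratic forms on $V$ of determinant $1$.

The holonomy of a torus cusp extends to a homomorphism $\rho:V\to\Aff(n)$, called a \emph{marked translation group}. The number $t\in\{0,\dots,n\}$ of distinct non-zero Lie algebra weights of $\rho$ is its \emph{type}, and $t=n$ exactly when $\rho$ is diagonalizable. Choose a point $b$ whose orbit is a strictly convex hypersurface, and consider the height of $\rho(x)b$ over the tangent hyperplane at $b$. After scaling, its $3$-jet at $x=0$ is $q+c$ with $q\in\Pcal$ and $c$ cubic. The pair $(q,c)$ is the \emph{shape invariant}. For general $M$ these notions refer to the torus cover. The starting point is the following consequence of Theorems 1.3 and 1.6 of \cite{BCL2}.

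\begin{itemize}
\item[($*$)] The shape invariant is a homeomorphism from $\Tcal_n$ onto its image, and from $\Tcal(C)$ onto the set of $G$-invariant pairs in that image.
\end{itemize}

Given $q$, let $\ip\cdot\cdot$ be its inner product and $e_1,\dots,e_m$ an orthonormal basis. Put $x^*=\ip x\cdot$ and $(x\wedge y)z=\ip yz x-\ip xz y$. A cubic $c$ determines self-adjoint operators $K_x$ on $V$ by requiring $\ip{K_xy}z$ to be the symmetric trilinear form with $\ip{K_xx}x=3c(x)$. There is a unique decomposition $c=h+\alpha q$ with $\alpha\in V^*$ and $h$ harmonic for $q$. The operators determined by a harmonic cubic $h$ are written $H_x$; being harmonic means $\tr H_x=0$.

For $m\ge3$ define operators $S$ and $P$, a vector $u$, and a number $\tau$ by
\begin{equation}\label{Pdef}
\begin{gathered}
S=\sum_i H_{e_i}^2,\qquad P=\frac1{m-2}\Big(S-\frac{\tr S}{2(m-1)}I\Big),\\
\ip ux=\frac{\tr(PH_x)}{m-1},\qquad \tau=\frac{\tr P}{m+2}.
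\end{gathered}
\end{equation}
In the basis $e_i$ these give a symmetric $n\times n$ matrix
$$D=\begin{pmatrix}P+\tau I&u\\ u^*&\frac1m\tr(P^2)-\tau^2\end{pmatrix}.$$
Its determinant is a homogeneous polynomial of degree $2n+2$ in $h$.

\begin{theorem}\label{main}
If $n\ge4$ then $(q,h)$ is a homeomorphism from $\Tcal(C)$ onto the set of $G$-invariant pairs, with $q\in\Pcal$ and $h$ a $q$-harmonic cubic, that satisfy
\begin{equation}\label{weyl}
\forall\,x,y\in V\qquad [H_x,H_y]+Px\wedge y+x\wedge Py=0
\end{equation}
and $\det D\ge0$. On this set $D$ is positive semi-definite, and its rank is the type of the cusp.
\end{theorem}

The left side of (\ref{weyl}) is the Weyl part of the algebraic curvature tensor $[H_x,H_y]$, so it vanishes automatically when $n=4$. The fiber of $\Tcal_4$ over $q$ is therefore the subset of $\RR^7$ given by a single inequality of degree $10$.

The range of dimensions is sharp: for $n=3$ the fiber has dimension $4$, while the harmonic cubics form a plane. Also, the harmonic cubics are an irreducible representation of $\Or(m)$, so no further summand can be discarded. If the whole cubic is kept then the conditions are quadratic, and $n=3$ is included.

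\begin{theorem}\label{gaussthm}
A $G$-invariant pair $(q,c)$ is the shape invariant of a point of $\Tcal(C)$ if and only if there is $\varpi\ge0$ such that
\begin{equation}\label{gauss}
\forall\,x,y\in V\qquad [K_x,K_y]+\varpi\,x\wedge y=0 .
\end{equation}
The cusp is diagonalizable exactly when $\varpi>0$.
\end{theorem}

Contracting (\ref{gauss}) twice gives
\begin{equation}\label{varpi}
m(m-1)\varpi=\sum_i\big(\tr (K_{e_i}^2)-(\tr K_{e_i})^2\big).
\end{equation}
When $m=2$, equation (\ref{gauss}) always holds with this $\varpi$. If $3c=\re(az^3+rz|z|^2)$ then $\varpi=2|a|^2-\frac29|r|^2$, and we recover the inequality $|r|\le3|a|$ of \cite[Theorem 1.7]{BCL2}.

In Section 1 of \cite{BCL2} it is left open whether $\Tcal(C)$ lifts to the representation variety. It does, by an explicit formula. Write $\RR^{n+1}=\RR f\oplus V\oplus\RR e$, with affine space the hyperplane where the $e$-coordinate is $1$, and define
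\begin{equation}\label{phi}
\phi(x)=\begin{pmatrix}0&x^*&0\\ \varpi x&K_x&x\\ 0&0&0\end{pmatrix}.
\end{equation}

\begin{theorem}\label{lift}
For every $n\ge2$ and every $M$, the formula
$$\rho(\gamma)=\exp\phi(a_\gamma)\cdot\Diag(1,R_\gamma,1)$$
defines a continuous map $\Tcal(C)\to\Hom(\pi_1C,\Aff(n))$ that sends each marked cusp to a representative of its holonomy.
\end{theorem}

Next we describe what replaces the solid torus. Fix a $G$-invariant form in $\Pcal$. A \emph{regular simplex} is a set of $n$ unit vectors in $V$ with pairwise inner products $-1/m$. These form the closed manifold $\Sigma_n=\Or(m)/\Sym_n$, where $\Sym_n$ is the symmetric group. Let $L_n$ be the space of probability measures on $V$ whose support is contained in some regular simplex, with the weak topology. Let $\Cone(L_n)$ consist of their non-negative multiples. A superscript $G$ denotes fixed points, and the cone on the empty set is a point.

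\begin{theorem}\label{fiber}
There is a homeomorphism $\Tcal(C)\cong\Pcal^G\times\Cone(L_n^G)$ under which the type is the number of atoms, and $\Pcal^G$ is homeomorphic to a Euclidean space. There is a quotient map $\Sigma_n\times\mathbb B^{n-1}\to L_n$, with $\mathbb B^{n-1}$ the closed ball, that is one-to-one over the measures with at least $n-2$ atoms.
\end{theorem}

Thus $L_3=S^1\times\mathbb B^2$. By \cite[Theorem 1.5]{BCL2}, $\Tcal_n$ is not a manifold. The following locates and measures the failure. Here $p(X)$ is the rational Poincar\'e polynomial in the variable $z$.

\begin{theorem}\label{topology}
\textup{(a)} The space $L_n$ is $(n-3)$-connected, and
$$p(L_n)=1+z^{n-2}\Big(1+\sum_{k=1}^{\lfloor (n-3)/2\rfloor}p\big(\SO(n-1)/\SO(2k+1)\big)\Big).$$
In particular $b_{n-2}(L_n)=\lfloor(n-1)/2\rfloor$.

\textup{(b)} A point of $\Tcal_n$ has a neighborhood that is a topological manifold, possibly with boundary, if and only if its type $t$ is at least $n-2$. If $t\le n-3$ then $\Tcal_n$ is locally the product of a Euclidean space and $\Cone(L_{n-t})$, with the given point at the vertex.
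\end{theorem}

Diagonalizable cusps are dense in $\Tcal_n$ by \cite[Corollary 1.4]{BCL2}. For other cross-sections this depends on the representation of $G$ on $V$.

\begin{corollary}\label{types}
The space $\Tcal(C)$ contains a cusp of type $t<n$ if and only if $V$ contains a permutation representation of $G$ of dimension $t$. It contains a diagonalizable cusp if and only if $V\oplus\RR$ is a permutation representation. A non-diagonalizable cusp is a limit of diagonalizable ones in $\Tcal(C)$ if and only if $U\oplus\RR$ is a permutation representation, where $U\subset V$ is the common kernel of its weights.
\end{corollary}

Several ingredients have appeared in other settings. Equation (\ref{gauss}) is the condition of constant sectional $K$-curvature, whose solutions were put in a normal form by Opozda \cite{Op}. Fox \cite{Fox2} calls the corresponding algebras projectively associative. The case $\varpi=0$ is the description of orthogonally decomposable cubics in \cite{BDHR}. So the linear algebra behind (\ref{gaussthm}) is essentially known; what is added is its identification with the moduli space, and the lift.

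Cubics that satisfy (\ref{weyl}) are called conformally associative by Fox, who classified the harmonic ones for which $S$ is a positive scalar \cite[Theorem 5.6]{Fox1}. The injectivity in (\ref{main}) is a homogeneous counterpart of Fubini's rigidity theorem for projective hypersurfaces, see \cite{JM}, although we do not use that theorem. Hildebrand \cite{Hil} used metrized algebras to study hypersurfaces with parallel cubic form. Over $\CC$, the algebras in Section 3 correspond to the apolar schemes of a quadric studied by Ranestad and Schreyer \cite{RS}, whose affine charts are closely related to our normal form (\ref{N}). Measures on regular simplices appear in the work of Adamaszek, Adams and Frick \cite{AAF} on Vietoris--Rips thickenings of spheres.

Section 2 puts every marked translation group in the form $\exp\phi$, and proves (\ref{gaussthm}) and (\ref{lift}). Section 3 proves (\ref{main}). Section 4 contains the topological results, and Section 5 treats $n=4$ and $n=5$. Two computations are deferred to an appendix.

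\section{A Normal Form}

We use the classification in the following form; see \cite{BCL1} and \cite[(2.5), (3.10), (3.12)]{BCL2}.

\begin{theorem}[Ballas--Cooper--Leitner]\label{classification}
Up to conjugacy in $\Aff(n)$ and precomposition with $\GL(V)$, the marked translation groups are the following.
\begin{itemize}
\item[(a)] The groups $\exp\phi$ with $q$ standard, $\varpi=0$ and $K_x=\Diag(\lambda_1x_1,\dots,\lambda_mx_m)$, where all $\lambda_i\ge0$.
\item[(b)] The groups $\Diag(e^{\xi_1},\dots,e^{\xi_n},1)$, where the $\xi_i$ span $V^*$ and $\sum\psi_i\xi_i=0$ with all $\psi_i>0$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{normalform}
Let $n\ge2$. The marked translation groups are exactly the conjugates of the maps $\exp\phi$ for which $q\in\Pcal$, $\varpi\ge0$, and \textup{(\ref{gauss})} holds. The shape invariant of $\exp\phi$ is $(q,c)$. The cubics that occur are as follows.
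\begin{itemize}
\item[(a)] For $\varpi=0$ they are $3c=\sum_{i=1}^t\lambda_i(y_i^*)^3$, with $t\le m$, the $y_i$ orthonormal, and $\lambda_i>0$. The non-zero weights are $\xi_i=\lambda_iy_i^*$.
\item[(b)] For $\varpi>0$ they are $3c=\sum_{i=1}^n\psi_i\xi_i^3$, with $\psi_i>0$, $\sum\psi_i\xi_i=0$ and $\sum\psi_i\xi_i^2=q$. The group is diagonalizable, with non-zero weights $\xi_i$.
\end{itemize}
\end{proposition}

\begin{proof}
For $x,y\in V$ we have
$$\phi(x)e=x,\qquad \phi(x)y=\ip xyf+K_xy,\qquad \phi(x)f=\varpi x .$$
Thus $[\phi(x),\phi(y)]$ kills $e$ and $f$, and on $V$ it equals the left side of (\ref{gauss}). So (\ref{gauss}) says that the $\phi(x)$ commute. The orbit of $e$ has tangent space $V$, and the $f$-coordinate of $\exp\phi(x)e$ is $\frac12(q(x)+c(x))+O(|x|^4)$. This gives the shape invariant.

Suppose (\ref{gauss}) holds with $\varpi=0$. The $K_x$ commute, so they have a common orthonormal eigenbasis $y_i$. For $i\ne j$ the vector $K_{y_i}y_j=K_{y_j}y_i$ lies in $\RR y_i\cap\RR y_j=0$. Hence $K_x=\Diag(\lambda_ix_i)$ in this basis, and changing signs of the $y_i$ makes $\lambda_i\ge0$. This is (\ref{classification})(a). Conversely, precomposing a group in (\ref{classification})(a) with $B\in\GL(V)$ and conjugating by $\Diag(1,B,1)$ replaces $(q,c)$ by $(q\circ B,c\circ B)$. Rescaling $f$ then multiplies both forms by a positive constant, so we can arrange $q\in\Pcal$.

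Suppose (\ref{gauss}) holds with $\varpi>0$. Extend the inner product to $E=\RR f\oplus V$ by $f\perp V$ and $\ip ff=\varpi$. Then each $\phi(x)|E$ is self-adjoint. Put $b=f/\varpi$. Since $\phi(x)b=x$, the point $e-b$ is fixed by $\exp\phi$, and $b$ lies in no proper invariant subspace of $E$. So there is a common orthogonal eigenbasis $b_1,\dots,b_n$ of $E$, scaled so that $b=\sum b_i$. Let $\xi_i(x)$ be the eigenvalues and $\psi_i=\ip{b_i}{b_i}$. Then $x=\sum\xi_i(x)b_i$. Evaluating $\ip xb$, $\ip xx$ and $\ip{\phi(x)x}x$ gives the three identities in (b). With $e-b$ as origin, $\exp\phi$ is the group in (\ref{classification})(b).

Conversely, given such a group, scale $\psi$ so that $q=\sum\psi_i\xi_i^2$ is in $\Pcal$. Give $\RR^n$ the inner product $\sum\psi_iv_iw_i$, put $b=(1,\dots,1)$, and identify $V$ with $b^\perp$ by $(\xi_1,\dots,\xi_n)$. Set $\varpi=1/\ip bb$ and $f=\varpi b$. The operator $\Diag(\xi_i(x))$ sends $b$ to $x$. It sends $y\in V$ to $\ip xyf+K_xy$, where $3c=\sum\psi_i\xi_i^3$. Moving the origin to $b$ gives (\ref{phi}).
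\end{proof}

Theorem (\ref{gaussthm}) follows from (\ref{normalform}) and ($*$). Since $(q,c)$ determines $\varpi$ by (\ref{varpi}), the proposition also gives a short proof that the shape invariant is injective.

\begin{proof}[Proof of (\ref{lift})]
For $n\ge3$ the triple $(q,c,\varpi)$ is a continuous function on $\Tcal(C)$, by ($*$) and (\ref{varpi}). The same holds for $n=2$, because then $\Pcal$ is a point, and $K$ and $\varpi$ are read from the characteristic polynomial of $\phi(x)$, the logarithm of the holonomy.

The pair $(q,c)$ is $G$-invariant, so conjugation by $\Diag(1,R_\gamma,1)$ sends $\phi(x)$ to $\phi(R_\gamma x)$. Hence $\rho$ is a homomorphism, and the map
$$\dev:V\times[0,\infty)\to\RR^{n+1},\qquad \dev(x,s)=\exp\phi(x)\,(e+sf)$$
satisfies $\dev(\gamma x,s)=\rho(\gamma)\dev(x,s)$.

We check that $\dev$ is a diffeomorphism onto the convex set bounded by the orbit of $e$. If $\varpi=0$ then $f$ is fixed, and
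$$\dev(x,s)=e+\sum_i\frac{e^{\lambda_ix_i}-1}{\lambda_i}\,y_i+\Big(s+\sum_i\frac{e^{\lambda_ix_i}-1-\lambda_ix_i}{\lambda_i^2}\Big)f,$$
with the limiting values when $\lambda_i=0$. So the orbit is a graph, and $\dev$ parameterizes the region above it. If $\varpi>0$ then, in the coordinates with origin $e-b$ and basis $b_i$, we have $\dev(x,s)=(1+\varpi s)(e^{\xi_1(x)},\dots,e^{\xi_n(x)})$. This parameterizes the subset $\sum\psi_i\log v_i\ge0$ of the positive orthant.

Thus $\dev$ defines a generalized cusp structure on $C$ with holonomy $\rho$ and shape invariant $(q,c)$. By ($*$) it is the given point of $\Tcal(C)$. When $n=2$ this holds because torus cusps are determined by their holonomy \cite[(4.4)]{BCL2}.
\end{proof}

\section{Harmonic Cubic Differentials}

In this section $m\ge3$, and $q\in\Pcal$ is fixed until the last proof. Give $\RR f\oplus V\oplus\RR e$ the Lorentzian inner product that extends $q$, for which $e$ and $f$ are null and orthogonal to $V$, and $\ip ef=1$. Given a harmonic cubic $h$, a self-adjoint operator $P'$ on $V$, and $u'\in V$, define
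\begin{equation}\label{N}
N_xe=x,\qquad N_xy=\ip xyf+H_xy+\ip{P'x}ye,\qquad N_xf=P'x+\ip{u'}xe
\end{equation}
for $x,y\in V$. Each $N_x$ is self-adjoint. The next lemma is proved in the appendix.

\begin{lemma}\label{commute}
The operators $N_x$ commute if and only if $P'=P$, $u'=u$, and \textup{(\ref{weyl})} holds.
\end{lemma}

\begin{definition}
A \emph{Lorentzian algebra} is a commutative, associative, unital $\RR$-algebra $A$ of dimension $n+1$, with a linear form $\ell$ such that $\ell(1)=0$ and the bilinear form $\ell(ab)$ has signature $(n,1)$. A \emph{marking} is an isometry $(V,q)\to\ker\ell/\RR1$. A \emph{splitting} is a linear lift $j:V\to\ker\ell$ of the marking.
\end{definition}

Here $\ker\ell=1^\perp$ and $1$ is null, so $\ker\ell/\RR1$ is Euclidean of dimension $m$. A splitting has a cubic $c_j(x)=\ell(j(x)^3)/3$. Any other splitting is $j+\alpha1$ with $\alpha\in V^*$, and its cubic is $c_j+\alpha q$. Therefore exactly one splitting has a harmonic cubic. We call this cubic $h_A$; it is the harmonic part of every $c_j$. Note that $j(V)$ generates $A$, since $\ell(j(x)^2)\ne0$ for $x\ne0$.

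We use the following construction twice. Suppose a family of commuting self-adjoint operators on an $(n+1)$-dimensional Lorentzian vector space has a null cyclic vector $e$. Let $A$ be the unital algebra they generate. By commutativity $a\mapsto ae$ is a linear isomorphism. The form $\ell(a)=\ip{ae}e$ satisfies $\ell(ab)=\ip{ae}{be}$, so $A$ is a Lorentzian algebra.

\begin{proposition}\label{algebras}
The map $A\mapsto h_A$ is a bijection from the set of isomorphism classes of marked Lorentzian algebras to the set of harmonic cubics that satisfy \textup{(\ref{weyl})}.
\end{proposition}

\begin{proof}
Given $A$, identify $V$ with its image under the harmonic splitting. Then $V^\perp$ is a Lorentzian plane containing $e=1$. Let $f\in V^\perp$ be the null vector with $\ell(f)=1$. Multiplication by $x\in V$ has the form (\ref{N}), with $h=h_A$, $\ip{P'x}y=\ell(xyf)$ and $\ip{u'}x=\ell(xf^2)$. By (\ref{commute}), $h_A$ satisfies (\ref{weyl}) and determines these operators. They determine $A$, because $V$ generates $A$.

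Conversely, if $h$ satisfies (\ref{weyl}), take $P'=P$ and $u'=u$. The $N_x$ commute and $e$ is cyclic, so they generate a Lorentzian algebra. The map $x\mapsto N_x$ is a splitting of a marking, and its cubic is $h$.
\end{proof}

Let $\epsilon:A\to\RR$ be a unital algebra homomorphism. There is a unique $g\in A$ with $\epsilon(a)=\ell(ga)$ for all $a$. Since $\ell(gab)=\epsilon(a)\ell(gb)$ for all $b$, we have
\begin{equation}\label{g}
ag=\epsilon(a)g,\qquad \ell(g)=1,\qquad \ell(g^2)=\epsilon(g).
\end{equation}
Call $\epsilon$ \emph{causal} if $\ell(g^2)\le0$. The kernel of such an $\epsilon$ will be the hyperplane at infinity.

\begin{lemma}\label{dichotomy}
A Lorentzian algebra $A$ satisfies exactly one of the following.
\begin{itemize}
\item[(i)] $A\cong\CC\times\RR^{n-1}$, and there is no causal homomorphism.
\item[(ii)] $A\cong A_0\times\RR^t$, where $A_0$ is local with residue field $\RR$, and the map $A\to A_0\to\RR$ is the only causal homomorphism.
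\end{itemize}
\end{lemma}

\begin{proof}
Write $A$ as a product of local algebras. The factors are mutually orthogonal, so all but one of them, $A_0$, are positive definite. On a positive definite factor the multiplication operators are self-adjoint, hence diagonalizable over $\RR$, so the factor is $\RR$. Homomorphisms $A\to\RR$ correspond to the factors with residue field $\RR$, and $g$ lies in the corresponding factor. So the positive definite factors give no causal homomorphism.

Suppose the residue field of $A_0$ is $\CC$. By Hensel's lemma $A_0$ contains a square root of $-1$. Multiplication by it changes the sign of the inner product, so $A_0$ has signature $(k,k)$. Then $k=1$ and $A_0=\CC$, which is (i).

Otherwise let $\epsilon$ be the homomorphism given by $A_0$. If $A_0=\RR$ then it is negative definite, and $\ell(g^2)<0$. If $A_0\ne\RR$ then by (\ref{g}) the element $g$ annihilates the non-zero maximal ideal of $A_0$. Thus $g$ is not a unit of $A_0$, and $\ell(g^2)=\epsilon(g)=0$.
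\end{proof}

\begin{lemma}\label{causal}
A cubic $c$ satisfies \textup{(\ref{gauss})} with $\varpi\ge0$ if and only if there are a marked Lorentzian algebra $A$ and a causal homomorphism $\epsilon$ such that $c=c_j$, where $j$ is the unique splitting with $\epsilon\circ j=0$. In that case the type of $\exp\phi$ is the integer $t$ in \textup{(\ref{dichotomy})(ii)}.
\end{lemma}

\begin{proof}
Given $A$ and $\epsilon$, identify $V$ with $j(V)$. Put $\varpi=-\ell(g^2)\ge0$ and $f'=g+\varpi1$. By (\ref{g}) we have $\epsilon(f')=0$ and $\ell(f')=1$, and $xf'=\varpi x$ for $x\in V$. In particular $f'\perp V$. The ideal $\ker\epsilon$ is $\RR f'\oplus V$, so $xy=\ip xyf'+K_xy$ for $x,y\in V$. Thus multiplication by $x$ on $\RR f'\oplus V\oplus\RR1$ is the matrix $\phi(x)$. These matrices commute, which gives (\ref{gauss}). Their weights are the restrictions to $V$ of the $t+1$ homomorphisms $A\to\RR$. The restrictions are distinct because $V$ generates $A$, and that of $\epsilon$ is zero. So the type is $t$.

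Conversely, suppose (\ref{gauss}) holds with $\varpi\ge0$. Modify the inner product on $\RR f\oplus V\oplus\RR e$ by setting $\ip ff=\varpi$. It is still Lorentzian, the $\phi(x)$ are self-adjoint, and $e$ is null and cyclic. So the $\phi(x)$ generate a Lorentzian algebra, and $j=\phi$ is a splitting with cubic $c$. The bottom right matrix entry is a homomorphism $\epsilon$ with $\epsilon\circ j=0$. It is given by $\epsilon(a)=\ip{ae}{f-\varpi e}$, so $\ell(g^2)=\ip{f-\varpi e}{f-\varpi e}=-\varpi\le0$.
\end{proof}

For $a\in A$ write $\tr a$ for the trace of multiplication by $a$. The proof of the following is also in the appendix.

\begin{lemma}\label{traceform}
If $h=h_A$ then $(n+1)D$ is the matrix of the bilinear form $\tr(ab)$ in some basis of $\{a\in A:\tr a=0\}$.
\end{lemma}

\begin{proof}[Proof of (\ref{main})]
The trace-free elements are the orthogonal complement of $1$ for the form $\tr(ab)$, and $\tr 1>0$. In case (i) of (\ref{dichotomy}) this form has signature $(n,1)$ on $A$, so $\det D<0$ by (\ref{traceform}). In case (ii) it is positive semi-definite of rank $t+1$, so $D$ is positive semi-definite of rank $t$. Hence $A$ has a causal homomorphism if and only if $\det D\ge0$.

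Let $F$ be the set of cubics that satisfy (\ref{gauss}) with $\varpi\ge0$. By (\ref{algebras}) and (\ref{causal}), the harmonic parts of elements of $F$ are exactly the solutions of (\ref{weyl}) with $\det D\ge0$, and the type is the rank of $D$. The harmonic part determines the marked algebra, which has only one causal homomorphism. So it determines $j$, and hence $c$. Thus $c\mapsto h$ is injective on $F$.

By (\ref{varpi}), $F$ is a closed cone. The map $c\mapsto h$ is linear and vanishes on $F$ only at $0$, so there is $\delta>0$ with $\|h\|\ge\delta\|c\|$ on $F$, in the norm defined by $q$. Since $\SL(V)$ is transitive on $\Pcal$, one $\delta$ works for every $q$. Hence $(q,c)\mapsto(q,h)$ is a proper continuous injection on the set of shape invariants, and so is a homeomorphism onto its image. It is $G$-equivariant, so it matches the fixed sets of $G$. Now apply ($*$) and (\ref{gaussthm}).
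\end{proof}

\section{Topology of the Fiber}

Fix $q\in\Pcal^G$. As above, $F$ is the cone of cubics $c$ for which $(q,c)$ is the shape invariant of a torus cusp. Let $F^t$ be the set of points of type $t$, and $F^{\le t}$ the set of points of type at most $t$. Up to scaling, the only linear relation among the vertices of a regular simplex is that their sum is zero.

Given $\mu=\sum_{i=1}^t\mu_i\delta_{w_i}\in\Cone(L_n)$ with all $\mu_i>0$, define
$$Q=\sum\mu_i\,w_iw_i^*,\qquad y_i=\mu_i^{1/2}Q^{-1/2}w_i,\qquad \Theta(\mu)=\frac13\sum\mu_i^{1/2}(y_i^*)^3,$$
where $Q^{-1/2}$ is taken on the span of the $w_i$.

\begin{proposition}\label{theta}
The map $\Theta:\Cone(L_n)\to F$ is an $\Or(q)$-equivariant homeomorphism. It sends rays to rays, and measures with $t$ atoms to $F^t$.
\end{proposition}

\begin{proof}
The operator $\sum y_iy_i^*$ is orthogonal projection onto the span of the $w_i$. Put $\xi_i=\mu_i^{1/2}y_i^*$. If $t<n$ then the $y_i$ are independent, hence orthonormal, and $\Theta(\mu)$ is as in (\ref{normalform})(a). If $t=n$, put $\psi_i=1/\mu_i$. Then $\sum\psi_i\xi_i=(Q^{-1/2}\sum w_i)^*=0$ and $\sum\psi_i\xi_i^2=q$, so $\Theta(\mu)$ is as in (\ref{normalform})(b). In both cases the $\xi_i$ are the non-zero weights.

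Next we show $\Theta$ is bijective. A cubic $c\in F^t$ determines its non-zero weights $\xi_i$. It also determines the masses of any preimage: $\mu_i=\|\xi_i\|^2$ if $t<n$, and $\mu_i=1/\psi_i$ if $t=n$. Let $z_i$ be the vector with $z_i^*=\xi_i/\mu_i$. Either the $z_i$ are independent, or they span $V$ and have sum zero. By polar decomposition there is a unique positive self-adjoint operator $B$ on their span for which the $Bz_i$ are unit vectors with pairwise inner products $-1/m$. Such vectors lie in a regular simplex. Any preimage of $c$ has $w_i=Q^{1/2}z_i$, so $w_i=Bz_i$. Conversely, $\sum\mu_iz_iz_i^*$ is the identity on the span, so the choice $w_i=Bz_i$ gives $Q=B^2$ and $\Theta(\mu)=c$.

Ordered regular simplices together with masses in $[0,\infty)^n$ map properly onto $\Cone(L_n)$, so it suffices to prove continuity in these variables. Let $X:\RR^n\to V$ have columns $\mu_i^{1/2}w_i$, and let $X=Y|X|$ be its polar decomposition. The partial isometry $Y$ has columns $y_i$, with $y_i=0$ when $\mu_i=0$. Continuity is clear where all $\mu_i>0$. Suppose $X_k\to X$ and some mass of the limit is zero. Every limit point $Y'$ of the bounded sequence $Y_k$ satisfies $X=Y'|X|$. Thus $Y'=Y$ on $(\ker X)^\perp$, which is the coordinate subspace of the indices with $\mu_i>0$. So these columns converge. The remaining terms of $\Theta$ tend to zero because $\|y_i\|\le1$.

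Finally $L_n$ is compact and $\Theta(r\mu)=r^{1/2}\Theta(\mu)$, so $\Theta$ is proper, and hence a homeomorphism.
\end{proof}

\begin{proof}[Proof of (\ref{fiber})]
Each element of $\Pcal^G$ is $q\circ B$ for a unique positive self-adjoint $B$ of determinant $1$, and $B$ commutes with $G$. The logarithms of these $B$ form a vector space. The map $(B,c)\mapsto(q\circ B,c\circ B)$ gives $\Pcal^G\times F^G\cong\Tcal(C)$, and (\ref{theta}) gives the first statement.

The space of pairs $(\sigma,x)$, with $\sigma\in\Sigma_n$ and $x$ in the convex hull of $\sigma$, is homeomorphic to $\Sigma_n\times\mathbb B^m$ by radial scaling. Barycentric coordinates map it continuously onto $L_n$, and this is a quotient map by compactness. Any $n-2$ vertices of a regular simplex span a hyperplane, and reflection in it exchanges the other two vertices. So $n-2$ vertices determine the simplex, which proves the last statement.
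\end{proof}

The following observation is used twice below. Let $w_1,\dots,w_t$, with $t<m$, be vertices of a regular simplex, and let $U$ be their orthogonal complement. The ways to complete them to a regular simplex form one orbit of $\Or(U)$. Projecting the other $n-t$ vertices to $U$ and rescaling identifies these completions with the regular simplices in $U$.

\begin{proof}[Proof of (\ref{topology})(a)]
Write $\BM_*$ for rational Borel--Moore homology, so that $\BM_{i+1}(F)$ is the reduced rational homology of $L_n$ in degree $i$. Let $\St_t(\RR^k)$ be the manifold of orthonormal $t$-frames in $\RR^k$, which is $(k-t-1)$-connected, and put $\St_t=\St_t(V)$. Each $F^{\le t}$ is closed in $F$.

\smallskip
\textbf{Claim 1.} $\BM_*(F)=\BM_*(F^{\le m-1})$.

By (\ref{theta}), $F^m\cup F^n=(\Or(m)\times W)/\Sym_n$, where $W\subset[0,\infty)^n$ is the set of points with at most one zero coordinate. The space $W$ is an open $n$-cell together with $n$ open facets. So $\BM_*(W)$ is concentrated in degree $n-1$, where it is the standard representation of $\Sym_n$ tensored with the sign. This is irreducible of dimension $n-1\ge2$. Even permutations lie in $\SO(m)$, so $\Ho_*(\Or(m);\mathbb Q)$ is a sum of one-dimensional representations. Thus the tensor product has no invariants, and $\BM_*(F^m\cup F^n)=0$. This proves the claim.

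\smallskip
Now let $2\le t\le m-1$. The group $\Or(t)$ acts on the rational homology of $\St_t$ through its group of components. Let $\Ho^-_*$ be the subspace on which reflections act by $-1$. By (\ref{normalform})(a) we have $F^t=(\St_t\times(0,\infty)^t)/\Sym_t$, so $\BM_{i}(F^t)=\Ho^-_{i-t}$.

\smallskip
\textbf{Claim 2.} The restriction $\BM_*(F^{\le t})\to\BM_*(F^t)$ is onto.

The formula $\frac13\sum\lambda_i(y_i^*)^3$ defines a proper map $\St_t\times\RR^t\to F^{\le t}$. Over $F^t$ it is a regular covering whose group consists of the signed permutations. If $a\in\Ho_*^-$ then $a\times[\RR^t]$ is invariant under this group. So its image restricts on $F^t$ to $2^t$ times the image of $a\times[(0,\infty)^t]$. This proves the claim.

\smallskip
By Claim 2 the long exact sequences split, and $\BM_*(F^{\le m-1})$ is the sum of $\BM_*(F^{\le1})$ and the $\BM_*(F^t)$ for $2\le t\le m-1$. The set $F^{\le1}$ consists of the cubes of linear forms, so it is homeomorphic to $\RR^m$ and contributes $z^m$.

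Forgetting the last vector makes $\St_t$ an oriented $S^{m-t}$-bundle over $\St_{t-1}$. Negating the last vector is the antipodal map on fibers, of degree $(-1)^{m-t+1}$. By the Gysin sequence $\Ho^-_*=0$ if $m-t$ is odd, and $\Ho^-_i\cong\Ho_{i-m+t}(\St_{t-1};\mathbb Q)$ if $m-t$ is even. So $t=m-2k$ contributes $z^mp(\SO(m)/\SO(2k+1))$, and the other values contribute nothing. This gives the formula for $p(L_n)$.

For the connectivity, let $\Lambda_k$ be the space of probability measures supported on orthonormal subsets of $\RR^k$. By (\ref{normalform})(a) the link of $F^{\le m}$ is $\Lambda_m$. The space $\Lambda_{m+1}$ is built from $\Lambda_m$ by adding the measures with $t$ atoms, for $t=1,\dots,m+1$ in turn. Step $t$ attaches a bundle of $(t-1)$-simplices over $\St_t(\RR^{m+1})/\Sym_t$, along its boundary together with its restriction to $\St_t(\RR^m)/\Sym_t$. This pair of bases is $(m-t)$-connected. So, up to homotopy, each step attaches cells of dimension at least $(m-t+1)+(t-1)=m$.

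It follows that $\Lambda_m\to\Lambda_{m+1}$ is injective on $\pi_i$ for $i\le m-2$. But this inclusion is null-homotopic, by moving all the mass linearly to the new coordinate vector. Hence $\Lambda_m$ is $(m-2)$-connected. So is $L_n$, which is obtained from $\Lambda_m$ by attaching $\Sigma_n\times\mathbb B^m$ along its boundary.
\end{proof}

\begin{proof}[Proof of (\ref{topology})(b)]
The measures with at least $n-2$ atoms form an open subset of $L_n$. By (\ref{fiber}) it is homeomorphic to an open subset of $\Sigma_n\times\mathbb B^m$. So the points of type at least $n-2$ are manifold points.

Suppose $\mu$ has atoms $w_1,\dots,w_t$, and $k=n-t\ge3$. Distinct atoms of a measure in $\Cone(L_n)$ are a fixed distance apart. So a measure near $\mu$ has exactly one atom $w_i'$ near each $w_i$, and the rest of its mass is small. The tuples $(w_i')$ range over an open subset of $\Or(m)/\Or(m-t)$. Use a local section of $\Or(m)\to\Or(m)/\Or(m-t)$ to move $(w_i')$ back to $(w_i)$. By the observation above, the rest of the measure is then an arbitrary small element of $\Cone(L_k)$. Thus $\Tcal_n$ is locally $\RR^d\times\Cone(L_k)$ for some $d$.

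By (a), the local homology at the given point is non-zero in degree $d+k-1$. Every neighborhood of the point has dimension $d+1+\binom k2$, which is larger. This is impossible in a manifold, with or without boundary.
\end{proof}

\begin{proof}[Proof of (\ref{types})]
Recall that two orthogonal representations of $G$ that are isomorphic are also equivariantly isometric. The support of an invariant measure with $t<n$ atoms is a basis of a permutation subrepresentation. Conversely, a permutation representation of dimension $t<n$ has an invariant inner product for which the basis consists of unit vectors with pairwise inner products $-1/m$. Embed it isometrically in $V$ and take the uniform measure on this basis. In the same way, $V$ contains an invariant regular simplex if and only if $V$ is isomorphic to the sum-zero subspace of a permutation representation. This holds if and only if $V\oplus\RR$ is a permutation representation.

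The invariant regular simplices form a compact set. So if an invariant measure is a limit of invariant measures with $n$ atoms, then its support lies in an invariant regular simplex. The converse follows by adding a small uniform measure. The orthogonal complement of the support is $U$. If $U=0$ the completion is unique, hence invariant. Otherwise the observation above shows that invariant completions correspond to invariant regular simplices in $U$, and the previous paragraph applies to $U$.
\end{proof}

\section{Four and Five Dimensions}

In these dimensions the link $L_n$ is a region in a familiar closed manifold. Over $\CC$ the corresponding varieties are an affine space and a cone on the spinor variety; compare \cite{RS}.

\begin{corollary}\label{low}
The space $L_4$ is homeomorphic to the subset of $S^6$ defined by the inequality $\det D\ge0$, of degree $10$. The space $L_5$ is homeomorphic to the subset of the compact group $\Symp(2)$ defined by the inequality $\det D\ge0$, of degree $12$.
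\end{corollary}

\begin{proof}
For $m=3$ the harmonic cubics have dimension $7$ and every Weyl tensor vanishes, so (\ref{main}) applies directly.

Let $m=4$, and let $E_k$ be the irreducible complex representation of $\Symp(1)$ of dimension $k+1$. Under the double cover $\Symp(1)\times\Symp(1)$ of $\SO(4)$, the harmonic cubics have complexification $E_3\boxtimes E_3$. So they may be identified with the $2\times2$ quaternionic matrices $X$, with the factors acting on the left and right through the irreducible embedding $\Symp(1)\to\Symp(2)$.

The Weyl tensors have complexification $(E_4\boxtimes E_0)\oplus(E_0\boxtimes E_4)$. The symmetric square of $E_3$ is $E_6\oplus E_2$, and its exterior square is $E_4\oplus E_0$. So each of the two summands occurs once in the symmetric square of $E_3\boxtimes E_3$. Hence the two halves of the left side of (\ref{weyl}) are constant multiples of the trace-free parts of $XX^*$ and $X^*X$.

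For $3h=\re(x_1+ix_2)^3$ the tensor $[H_x,H_y]$ is the curvature tensor of the product of a hyperbolic plane and a flat plane, whose Weyl tensor is not zero. A reflection exchanges the two halves, so neither constant is zero. Thus the solutions of (\ref{weyl}) are the non-negative multiples of elements of $\Symp(2)$.
\end{proof}

Here are three examples with $n=4$. Use orthonormal coordinates, and put $w=x_1+ix_2$. If $G$ is generated by a rotation of order $3$, the invariant harmonic cubics are
$$3h=\alpha(2x_3^3-3x_3|w|^2)+\re(\beta w^3),\qquad \alpha\in\RR,\quad\beta\in\CC .$$
Then (\ref{Pdef}) gives $u=\alpha(4\alpha^2-2|\beta|^2)e_3$ and
\begin{gather*}
P=\Diag\big(|\beta|^2-\tfrac12\alpha^2,\ |\beta|^2-\tfrac12\alpha^2,\ \tfrac72\alpha^2-|\beta|^2\big),\\
\det D=\tfrac{432}{3125}\,|\beta|^8\,(25\alpha^2-8|\beta|^2).
\end{gather*}
So the fiber is the solid double cone $8|\beta|^2\le25\alpha^2$.

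If $G$ is generated by a rotation of order $4$ or $6$, the invariant harmonic cubics are those above with $\beta=0$. Then $\Tcal(C)\cong\RR^2$, and it contains no diagonalizable cusp. For the Hantzsche--Wendt manifold they are the multiples of $x_1x_2x_3$. Then $\Tcal(C)\cong\RR^3$, and every cusp with $h\ne0$ is diagonalizable.

\section{Appendix: Two Computations}

\begin{proof}[Proof of (\ref{commute})]
The operator $R(x,y)=[N_x,N_y]$ is skew-adjoint. It kills $e$, because $N_xy=N_yx$. Therefore $Z(x,y):=R(x,y)f$ lies in $V$, and for $w\in V$ we have
$$R(x,y)w=R_0(x,y)w-\ip{Z(x,y)}we$$
with $R_0(x,y)w\in V$. From (\ref{N}),
\begin{align*}
R_0(x,y)&=[H_x,H_y]+P'x\wedge y+x\wedge P'y,\\
Z(x,y)&=H_xP'y-H_yP'x+\ip{u'}yx-\ip{u'}xy .
\end{align*}
Since $h$ is harmonic, $\sum H_{e_i}e_i=0$. Using this and $H_xy=H_yx$ gives
\begin{align*}
\sum_iR_0(x,e_i)e_i&=\big((m-2)P'+(\tr P')I-S\big)x,\\
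\sum_i\ip{Z(x,e_i)}{e_i}&=\tr(H_xP')-(m-1)\ip{u'}x .
\end{align*}
These both vanish for all $x$ exactly when $P'=P$ and $u'=u$. In that case the equation $R_0=0$ is (\ref{weyl}). This proves that the conditions are necessary.

Now assume the conditions. Then $R_0=0$ and $\sum_i\ip{Z(x,e_i)}{e_i}=0$, and we must show $Z=0$. For $z,w\in V$, the $V$-component of $[N_z,R(x,y)]w$ is $-\ip{Z(x,y)}wz-\ip zwZ(x,y)$. The Jacobi identity therefore gives
$$\sum_{\text{cyclic in }x,y,z}\big(\ip{Z(x,y)}wz+\ip zwZ(x,y)\big)=0 .$$
Set $z=w=e_i$ and sum over $i$. The displayed term gives $(m+1)Z(x,y)$, and each of the other two gives $-Z(x,y)$. Hence $(m-1)Z(x,y)=0$.
\end{proof}

\begin{proof}[Proof of (\ref{traceform})]
Write $A=\RR f\oplus V\oplus\RR1$ as in the proof of (\ref{algebras}). Multiplication by $x\in V$ is $N_x$, so $\tr x=0$. Since $\ell(f^2)=0$ and $\ell(xf^2)=\ip ux$, we have $f^2=u+s1$ where $s=\ell(f^3)$. Together with (\ref{N}) this gives $\tr f=\tr P=(m+2)\tau$. So $e_1,\dots,e_m,f-\tau1$ is a basis of the trace-free elements.

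Multiply the identity $\sum e_i^2=mf+(\tr P)1$ by $f^2$ and apply $\ell$. This gives $ms=\sum\ell((e_if)^2)=\tr(P^2)$. Taking traces of the products in (\ref{N}), and of $f^2$, now gives
\begin{align*}
\tr(xy)&=(m+2)\ip{(P+\tau I)x}y,\\
\tr(x(f-\tau1))&=(m+2)\ip ux,\\
\tr((f-\tau1)^2)&=(m+2)(s-\tau^2).
\end{align*}
These are the entries of $(n+1)D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAF} M.~Adamaszek, H.~Adams and F.~Frick, \emph{Metric reconstruction via optimal transport}, arXiv:1706.04876.

\bibitem{BCL1} S.~A.~Ballas, D.~Cooper and A.~Leitner, \emph{Generalized cusps in real projective manifolds: classification}, J. Topol. 13 (2020), 1455--1496.

\bibitem{BCL2} S.~A.~Ballas, D.~Cooper and A.~Leitner, \emph{The moduli space of marked generalized cusps in real projective manifolds}, Conform. Geom. Dyn. 26 (2022). Numbering follows arXiv:2008.09553.

\bibitem{BDHR} A.~Boralevi, J.~Draisma, E.~Horobe\c{t} and E.~Robeva, \emph{Orthogonal and unitary tensor decomposition from an algebraic perspective}, arXiv:1512.08031.

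\bibitem{Fox1} D.~J.~F.~Fox, \emph{Harmonic cubic homogeneous polynomials such that the norm-squared of the Hessian is a multiple of the Euclidean quadratic form}, arXiv:1905.00071.

\bibitem{Fox2} D.~J.~F.~Fox, \emph{Commutative algebras with nondegenerate invariant trace form and trace-free multiplication endomorphisms}, arXiv:2004.12343.

\bibitem{Hil} R.~Hildebrand, \emph{Centro-affine hypersurface immersions with parallel cubic form}, arXiv:1208.1155.

\bibitem{JM} G.~R.~Jensen and E.~Musso, \emph{Rigidity of hypersurfaces in complex projective space}, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 227--248.

\bibitem{Op} B.~Opozda, \emph{A sectional curvature for statistical structures}, arXiv:1504.01279.

\bibitem{RS} K.~Ranestad and F.-O.~Schreyer, \emph{The variety of polar simplices}, arXiv:1104.2728.

\end{thebibliography}

\end{document}
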